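# Minimal amplitude and nulls of bright–dark multi-solitons for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions, the contributions of $N$ colliding solitons to the intensity at a point are shown to fill exactly an explicit convex body. Its $2^N$ orthants correspond to the choices of bright and dark characters. This yields the exact minimal amplitude for any number of solitons and breathers, and a criterion for the field to vanish. The lower bound persists in the presence of radiation, with an explicit conserved correction. The nulls of all two-soliton solutions are counted.

---

The derivative nonlinear Schrödinger (DNLS) equation [1] governs weakly nonlinear Alfvén waves and ultrashort optical pulses. Nonvanishing boundary conditions (NVBC) describe oblique propagation in a plasma, where the unknown is the transverse magnetic field [2], or pulses on a continuous wave. Bright solitons, dark solitons and breathers then coexist [3,4]. Points where the field vanishes, which we call nulls, are of special interest, because the number of turns of the field along the line can change only through them.

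Chen, Wang and Lam [5] obtained the explicit two-soliton solution and found that the position shifts do not depend on the bright or dark characters. Formulas for $N$ solitons followed [6–8], as did double-pole solutions [9] and long-time asymptotics with radiation [10]. These results describe the waves before and after a collision. They do not tell which values the field can take during it.

Amplitudes have mostly been studied from above. Sharp maxima of finite-gap solutions were found by Bertola and Tovbis for the nonlinear Schrödinger equation [11] and by Wright for the DNLS equation [12]. Such bounds involve the spectrum alone and do not distinguish characters. For the modified Korteweg–de Vries and Gardner equations, Slunyaev and Pelinovsky [13,14] expressed the field at the focus of a synchronized collision as an alternating sum of amplitudes, and pointed out the role of alternating polarities. A focal sum rule for the DNLS equation on a zero background is given in [15]. These are values at special configurations. We know of no published description of all configurations, nor of an exact minimum, for the DNLS equation with NVBC.

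In this letter we solve both problems for every $N$. We first bound $|u|$ from both sides by conserved quantities, allowing breathers and radiation (Result I). We then show that the local states of the $N$-solitons form a convex body (Result II). From it we obtain the exact range of $|u|$, a criterion for nulls (Result III), and the number of nulls of the solution of [5] (Result IV). Unlike the shifts, all of these depend strongly on the characters. Our tools are a trace formula in the spirit of Gesztesy and Simon [16], the Darboux transformation [17,18], and the polynomial Lax matrices of finite-gap theory [12,19].

The problem under study is
$$iu_t+u_{xx}+i(|u|^2u)_x=0,\qquad u\to\rho\quad(x\to\pm\infty).\tag{1}$$
The scaling $u\mapsto\rho\,u(\rho^2x,\rho^4t)$ lets us take $\rho=1$. By a solution we mean one for which $u-1$ is a smooth function of $t$ with values in the Schwartz space. With the spectral parameter of [5] written as $\lambda=iz$, the Lax pair is
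$$F_x=LF,\quad L=iz\begin{pmatrix}z&u\\-\bar u&-z\end{pmatrix},\qquad F_t=-(2z^2+|u|^2)LF-z\begin{pmatrix}0&u_x\\ \bar u_x&0\end{pmatrix}F.\tag{2}$$
For real $z$ the quantity $|F_1|^2-|F_2|^2$ is independent of $x$, and for imaginary $z$ so is $|F_1|^2+|F_2|^2$. For real $z$ the condition $F_2=\bar F_1$ is preserved by (2), and we call such solutions *real*.

We use an affine parameter $k$ in the first quadrant, with $z=(k+k^{-1})/2$ and $\kappa=(k-k^{-1})/2$. Let $Q$ be the open first quadrant of the $z$ plane. The Jost solutions and the coefficient $a(z)$ are defined by
$$\begin{gathered}\psi^+\sim\binom{1}{-k^{-1}}e^{iz\kappa x}\ \ (x\to+\infty),\qquad \psi^-\sim\binom{-k^{-1}}{1}e^{-iz\kappa x}\ \ (x\to-\infty),\\ W=\det(\psi^+,\psi^-)=(1-k^{-2})\,a(z).\end{gathered}\tag{3}$$
We use the standard consequences of their Volterra equations [3,4,10]. The $\psi^\pm$ are analytic in $Q$ and across the gap $0<z<1$. They are smooth in $k$ up to the boundary of $Q$, including $z=1$. For $0<z\le1$ they are constant multiples of real solutions. The function $a$ is independent of $x$ and $t$, and $a(0)=1$.

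The function $\psi_2^+/\psi_1^++\bar u/k$ obeys a Riccati equation with linear coefficient $-2iz\kappa+O(1)$ and a Schwartz source of size $O(z^{-1})$. One integration by parts and iteration, and the same argument for $\psi^-$, give
$$\frac{\psi^+_2}{\psi^+_1}=-\frac{\bar u}{2z}+O(z^{-3}),\qquad \frac{\psi^-_1}{\psi^-_2}=-\frac{u}{2z}+O(z^{-3}),\tag{4}$$
uniformly as $z\to\infty$ in $\bar Q$.

We make the usual assumption that *$a$ has no zeros on the imaginary axis and only simple zeros in the gap*. By (4) and the behavior at $z=1$ found below, the zeros are then finite in number. Those in the gap,
$$1>s_1>s_2>\dots>s_N>0,$$
are the solitons, with $s_n=\sin\beta_n$ in the notation of [5] and velocities $1+2s_n^2$. Thus soliton 1 is the fastest. The zeros $z_1,\dots,z_J$ in $Q$, listed with multiplicity, are the breathers.

Fix a point $(x,t)$ and a real angle $\phi$, and put
$$\ell(F)=e^{i\phi}F_1-e^{-i\phi}F_2,\qquad G(z)=-\frac{\ell(\psi^+)\,\ell(\psi^-)}{W}=\frac{(1-f_+)(1-f_-)}{1-f_+f_-},\tag{5}$$
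where $f_+=e^{-2i\phi}\psi_2^+/\psi_1^+$ and $f_-=e^{2i\phi}\psi_1^-/\psi_2^-$. By (4),
$$G=1+\mathrm{Re}(e^{2i\phi}u)\,z^{-1}+O(z^{-2}).\tag{6}$$
We examine $G$ on each part of the boundary of $Q$.

In the gap, $\ell(F)$ and $\det(F,F')$ are imaginary for real solutions, so $iG$ is real. At $s_n$ the Jost solutions are proportional, and hence
$$\operatorname*{Res}_{z=s_n}\,iG=\epsilon_nC_n\,|\ell(\psi^+)|^2,\qquad C_n>0,\quad\epsilon_n=\pm1,\tag{7}$$
with $\epsilon_nC_n$ independent of $x$ and $\phi$. By continuity $\epsilon_n$ is conserved. Up to a factor depending only on $s_n$, the number $\epsilon_nC_n$ is the norming constant. So $\epsilon_n$ is the character, written $-\chi_n$ in [5]. It is $+1$ for a bright and $-1$ for a dark soliton, as (22) below confirms.

For $z>1$, conservation of $|F_1|^2-|F_2|^2$ gives $|f_\pm|<1$ and
$$|a|^2=\frac{|1-f_+f_-|^2}{(1-|f_+|^2)(1-|f_-|^2)}\ge1 .$$
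Since $2/G=\sum_\pm(1+f_\pm)/(1-f_\pm)$, the inequality of the means gives
$$\mathrm{Re}\,\frac1G=\frac12\sum_\pm\frac{1-|f_\pm|^2}{|1-f_\pm|^2}\ge\frac1{|a||G|},\qquad\text{so}\quad|\arg G|\le\arccos\frac1{|a|}.\tag{8}$$

For imaginary $z$, let $\hat\psi^\pm$ be the Jost vectors scaled to unit length. Then $|a|=|\det(\hat\psi^+,\hat\psi^-)|$, and the larger eigenvalue of their Gram matrix is $1+\sqrt{1-|a|^2}$. Therefore
$$|a||G|\le\tfrac12\sum_\pm|\ell(\hat\psi^\pm)|^2\le1+\sqrt{1-|a|^2},\qquad\text{so}\quad\log|G|\le\operatorname{arccosh}\frac1{|a|}.\tag{9}$$
On both half-axes $|a|^2-1=O(|f_+\mp\bar f_-|^2)=O(z^{-6})$ by (4), with the upper sign on the real axis. So the bounds in (8) and (9) are integrable.

It remains to pass the branch point. For $z>1$ near $1$, we have $|W|\ge1-k^{-2}$ and $|\ell(\psi^\pm)|\ge\big||\psi_1^\pm|-|\psi_2^\pm|\big|\ge\mathrm{const}\,(1-k^{-2})$. Each of these three functions thus has at most a simple zero in $\kappa$, and
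$$G=C\kappa^j(1+O(\kappa)),\qquad C\neq0,\quad j\ge-1.$$
If $\ell(\psi^+)=0$ at $z=1$, then $j\ge1$, because $W(1)=0$ then forces $\ell(\psi^-)=0$ too.

Let $\xi(z)$ be the argument of $G$ on the positive axis, continued from $\xi(+\infty)=0$ above all zeros, poles and the branch point. In the gap write $\xi=-\pi/2-\pi\nu$. Then $\nu$ is an integer and $iG$ has the sign $(-1)^\nu$. From $\xi(1-0)=\xi(1+0)+j\pi/2$ and (8) we get $\nu(1-0)\le-j/2$. Hence
$$\nu(1-0)\le0,\qquad\text{and}\quad\nu(1-0)\le-1\ \text{ if }\ell(\psi^+)=0\text{ at }z=1.\tag{10}$$

Choose $\delta>0$ so that the line $\mathrm{Re}\,z=\delta$ meets no zero or pole of $G$. The part of $Q$ to the right of this line contains finitely many of them. We integrate $(z-\delta)\,d\log G$ around it, integrate by parts, and take the imaginary part. By (6) the large arc contributes $-\frac\pi2\mathrm{Re}(e^{2i\phi}u)$, and we obtain
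$$\mathrm{Re}(e^{2i\phi}u)=-\frac2\pi\int_\delta^\infty\!\xi\,dz+\frac2\pi\int_0^\infty\!\log|G(\delta+iy)|\,dy+4\sum_{\rm poles}\mathrm{Re}(z-\delta)-4\sum_{\rm zeros}\mathrm{Re}(z-\delta).\tag{11}$$
The poles lie among the $z_j$, and the last sum may be dropped. As $\delta\to0$, Fatou's lemma applies to the second integral, since its integrand is uniformly bounded above and is $O(y^{-2})$. Define the conserved quantity
$$E=4\sum_{j=1}^J\mathrm{Re}\,z_j+\frac2\pi\int_1^\infty\!\arccos\frac{1}{|a(z)|}\,dz+\frac2\pi\int_0^\infty\!\operatorname{arccosh}\frac1{|a(iy)|}\,dy.\tag{12}$$
By (8) and (9), every bounded function $\nu_*\ge\nu$ gives
$$\mathrm{Re}(e^{2i\phi}u)\le1+2\int_0^1\nu_*\,dz+E.\tag{13}$$

The characters enter through $\nu_*$. As $z$ moves left, $\nu$ drops at zeros of $G$ and rises by one at poles. By (7), a pole at $s_n$ is possible only if $(-1)^\nu=\epsilon_n$ just to its right. Starting from any integer upper bound for $\nu$, let $\nu_*$ rise by one at exactly those $s_n$ where $(-1)^{\nu_*}=\epsilon_n$ just to the right. Then $\nu\le\nu_*$ persists. Indeed, when the two are equal, $\nu$ can rise only if $\nu_*$ does, and otherwise a single rise cannot overtake $\nu_*$.

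This rule selects alternating chains. Among the solitons $n>p$, take the fastest one of character $\pm$, then the next one of the opposite character, and so on. Let $\Sigma_p^\pm$ be the sum of $s_n$ over this chain, or zero if it is empty. Put $s_0=1$. From now on $p\ge0$ denotes the largest index such that the solitons $1,\dots,p$ are all dark with $s_n>1/2$, and
$$m=2s_p-1-2\Sigma_p^-,\qquad M=1+2\Sigma_0^+.\tag{14}$$

For any $\phi$, (10) allows us to start with $\nu_*=0$, which gives $\int\nu_*\,dz=\Sigma_0^+$. So $\mathrm{Re}(e^{2i\phi}u)\le M+E$.

For the lower bound we choose $\phi$ so that $\ell(\psi^+)=0$ at $z=s_p$. This is possible because $|\psi_1^+|=|\psi_2^+|$ there. If $p=0$, then $\nu(1-0)\le-1$ by (10). If $p\ge1$, then $\nu\le0$ on $(s_p,1)$, where all solitons are dark. Both factors $\ell(\psi^\pm)$ vanish at $s_p$, while $W$ has only a simple zero, so $G$ has a zero there. In either case $\nu\le-1$ just left of $s_p$. Restarting the rule from $-1$ gives $\int\nu_*\,dz=\Sigma_p^--s_p$, and therefore $\mathrm{Re}(e^{2i\phi}u)\le-m+E$. We have proved the following.

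**Result I.** *Under the stated assumption on the zeros of $a$, every solution satisfies, for all $x$ and $t$,*
$$m-E\le|u(x,t)|\le M+E.\tag{15}$$
*If $m>E$, no null ever forms, and the winding number of $u$ is conserved.*

We turn to the exact description of pure solitons. An *$N$-soliton* is a solution with $N$ zeros in the gap and $E=0$, that is, without breathers or radiation.

Let $\Phi$ be a real solution of (2) at $z=s\in(0,1)$, and put $w=\Phi_2/\Phi_1$. The value $w(0,0)$ can be any point of the unit circle. It is known [17,18] that the Darboux matrix and potential
$$T=i\begin{pmatrix}zw&-s\\ s&-z\bar w\end{pmatrix},\qquad\tilde u=-w(wu+2s)\tag{16}$$
give a new solution $\tilde u$ of the DNLS equation, and that $T$ carries solutions of (2) for $u$ to those for $\tilde u$. We have $\det T=z^2-s^2$ and $T(\bar w)T(w)=-(z^2-s^2)I$. The transformation with $\bar w$ is the inverse.

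At each end of the line, $\Phi$ is either the decaying Jost solution or is dominated by the growing exponential. So $w$ converges rapidly, and $\tilde u=\bar u-iw_x/s$ belongs to our class. The limits of $T$ at $x=\pm\infty$ commute with the background $L$, and so multiply the vectors in (3) by scalars $\tau_\pm(z)$. Hence
$$\tilde\psi^\pm=T\psi^\pm/\tau_\pm,\qquad\tilde a=a\,\frac{\det T}{\tau_+\tau_-}.\tag{17}$$
For $z>1$ and for imaginary $z$, the matrix $T$ multiplies the conserved quadratic form by $|\det T|$. Thus $|\tau_\pm|^2=|\det T|$ and $|\tilde a|=|a|$ there. In $\bar Q$, the factor $\tau_\pm$ can vanish only at $z=s$, and does so exactly when $\Phi\propto\psi^\pm$. The transformation therefore adds a zero at $s$ if $\Phi$ is neither Jost solution, removes one if $\Phi$ is an eigenfunction, and otherwise keeps the zeros.

Removing all zeros from an $N$-soliton leaves a solution with $|u|\equiv1$, by (15). Its phase has zero second $x$-derivative by (1), so $u\equiv1$. Every $N$-soliton thus arises from the background by $N$ transformations (16).

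Write $\zeta=z^2$ and $\Pi(\zeta)=\prod_n(\zeta-s_n^2)$. Define a matrix $\Psi$ by $\Psi\psi^\pm=\pm\kappa\Pi\,\psi^\pm$. We claim that
$$\Psi=\begin{pmatrix}zh(\zeta)&g(\zeta)\\-\bar g(\zeta)&-zh(\zeta)\end{pmatrix},\tag{18}$$
where $h$ is a real monic polynomial of degree $N$, $g=u\zeta^N+\dots$ is a polynomial with $g(0)=\Pi(0)$, and $\bar g$ has the conjugate coefficients. For the background, $h=g=1$. Adding a soliton replaces $\Psi$ by $T\Psi\operatorname{adj}T$, that is,
$$\tilde h=(\zeta+s^2)h+s(wg+\bar w\bar g),\qquad\tilde g=-\zeta w^2g-2s\zeta wh-s^2\bar g.\tag{19}$$
This proves the claim by induction. The determinant of $\Psi$ gives
$$\zeta h^2-(\zeta-1)\Pi^2=g\bar g.\tag{20}$$

Now expand
$$H(\zeta)=\frac h\Pi=1+\sum_{n=1}^N\frac{\mu_n}{\zeta-s_n^2}.\tag{21}$$
The average of $iG$ over $\phi$ equals $zH/\sqrt{1-z^2}$ in the gap. By (7), $\mu_n$ is therefore $\epsilon_n$ times a positive multiple of the squared eigenfunction $|\psi^+(s_n)|^2$. The coefficient of $\zeta^{2N}$ in (20) gives
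$$|u|^2=1+2\sum_{n=1}^N\mu_n,\qquad\epsilon_n\mu_n>0.\tag{22}$$
Thus $2\mu_n(x,t)$ is the contribution of soliton $n$ to the intensity.

The right side of (20) is nonnegative for real $\zeta$, which means $\zeta H^2\ge\zeta-1$. This is automatic for $0\le\zeta\le1$. Since $H(\infty)=1$, it is equivalent to $\mu=(\mu_1,\dots,\mu_N)$ lying in
$$\mathcal K=\Big\{\mu\in\mathbb R^N:\ H(\zeta)\ge\sqrt{1-\zeta^{-1}}\ \text{ for }\zeta\ge1,\quad|H(\zeta)|\le\sqrt{1-\zeta^{-1}}\ \text{ for }\zeta<0\Big\}.\tag{23}$$
As $H$ is affine in $\mu$, the set $\mathcal K$ is convex and compact. It contains a neighborhood of the origin, because $\zeta(H^2-1)$ is uniformly small on both half-lines for small $\mu$. We write $\mathcal K_\epsilon$ for its part where $\epsilon_n\mu_n>0$ for all $n$.

We now show that there is no other restriction. Call a pair $(h,g)$ *admissible* if $h$ is real monic of degree $N$, all $h(s_n^2)\ne0$, $\deg g\le N$, $g(0)=\Pi(0)$, and (20) holds. From (19) and (20), for real $\zeta$ and any $|w|=1$,
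$$h\tilde h=(\zeta-1)\Pi^2+|wg+sh|^2,\qquad\tilde g=-sw\tilde h-(\zeta-s^2)\,w\,(wg+sh).\tag{24}$$
At $\zeta=s_n^2$ we have $|g|=s_n|h|$. So $\tilde h(s_n^2)$ is nonzero and has the sign of $h(s_n^2)$ whenever $s_n\neq s$.

We prove by induction that each admissible pair is the value at $(0,0)$ of exactly one $N$-soliton. The case $N=0$ is clear. For $N\ge1$, take $s=s_N$ and the unique unimodular $w$ with $wg+sh=0$ at $\zeta=s^2$. By (24), $\tilde h$ and $\tilde g$ are divisible by $(\zeta-s^2)^2$. The quotients are admissible for $s_1,\dots,s_{N-1}$, so they belong to a unique $(N-1)$-soliton.

Apply to that solution the transformation (16) with initial value $\bar w$. Formula (19) then returns $(h,g)$. This transformation does add a zero at $s$, since otherwise $h$ would be divisible by $\zeta-s^2$. This proves existence. For uniqueness, note that the eigenfunction at $s_N$ of any solution with the pair $(h,g)$ spans $\ker\Psi(s_N)$, so its component ratio at the origin is $w$. Removing it gives the same $(N-1)$-soliton, and the inverse transformation is the one just used.

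Finally, for $\mu\in\mathcal K_\epsilon$ the left side of (20) is a nonnegative polynomial of degree at most $2N$, equal to $\Pi(0)^2$ at $\zeta=0$. It factors as $g\bar g$ with $g(0)=\Pi(0)$ in at least one and at most $2^N$ ways. We arrive at the central statement.

**Result II.** *As $u$ runs over all $N$-solitons with given $s_n$ and $\epsilon_n$, the vector $\mu$ at a fixed point $(x,t)$ fills exactly the convex set $\mathcal K_\epsilon$. The solutions with a given $\mu$ correspond one to one to the factorizations (20) with $g(0)=\Pi(0)$.*

By (22), the values of $|u|$ over these solutions form an interval. Let $I$ be its closure. By convexity, the closure of $\mathcal K_\epsilon$ is the part of $\mathcal K$ in the closed orthant. It therefore contains the corresponding set for every subfamily of the solitons.

For a subfamily $S=\{n_1<n_2<\dots\}$, put $\eta_{n_i}=(-1)^{i-1}\epsilon_{n_i}$. Define $h$ and $g$ by
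$$zh(z^2)+g(z^2)=(z+1)\prod_{n\in S}(z+\eta_ns_n)^2\prod_{n\notin S}(z^2-s_n^2).$$
Multiplying this by its value at $-z$ gives (20). Evaluation at $z=\pm s_n$ shows that $\mu_n=0$ for $n\notin S$, and that $\mu_{n_i}$ has the sign $(-1)^{i-1}\eta_{n_i}=\epsilon_{n_i}$. Hence $I$ contains $|c_S|$, where
$$c_S=1+2\sum_i(-1)^{i-1}\epsilon_{n_i}s_{n_i}\tag{25}$$
is the leading coefficient of $g$. These are the analogues of the focal values in [13,14].

The chain of $\Sigma_0^+$ gives $c_S=M$. The chain of $\Sigma_p^-$, preceded by soliton $p$ if $p\ge1$, gives $|c_S|=|m|$. Together with (15), this shows that $I=[m,M]$ when $m\ge0$.

Let now $m<0$. If some $c_S$ vanishes, then $0\in I$. Suppose that none does. We construct a solution with a null. First we select a subfamily $S$ and a soliton $n$, slower than all members of $S$, such that:

(a) the bounds $m_S,M_S$ of the subfamily satisfy $0<m_S<2s_n<M_S$;

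(b) the subfamily $S\cup\{n\}$, with the character of $n$ reversed, has a positive lower bound (14).

Let $n_1<n_2<\dots$ now denote the chain of $\Sigma_p^-$. The value $s_{n_1}=1/2$ is excluded, as it gives $c_{\{n_1\}}=0$.

If $s_{n_1}>1/2$, then soliton $p+1$ is bright, by the definition of $p$. We take $S=\{p+1\}$ and $n=n_1$. Then $m_S=1$ and $M_S=1+2s_{p+1}$, and two bright solitons have lower bound $1$.

If $s_{n_1}<1/2$, let $n=n_j$ be the first member for which $2s_p-1-2(s_{n_1}+\dots+s_{n_j})<0$. We take $S=\{p,n_1,\dots,n_{j-1}\}$, omitting $p$ if it is zero. Then $0<m_S<2s_n<1\le M_S$. With its character reversed, soliton $n$ does not prolong the chain, so the lower bound stays $m_S$.

Consider the $N-1$ solitons other than $n$, with the characters of those slower than $n$ reversed. By (a) and the case already treated, their closed orthant contains a point $\mu^0\in\mathcal K$, supported on $S$, with $|u|=2s_n$. Since $2s_n$ is interior to the range of $|u|$, the open orthant also contains a point of $\mathcal K$ with $|u|=2s_n$. Along the segment joining the two, we get admissible pairs with $|u|=2s_n$ and $\mu\to\mu^0$.

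To each pair apply (19) with $s=s_n$ and $w=-2s_n/u$. Then $\tilde u=0$. By the remark after (24), $\tilde\mu_l$ has the required sign $\epsilon_l$ for every $l\ne n$, since the new factor $s_l^2-s_n^2$ undoes the reversal.

Pass to a convergent subsequence. The limit $\tilde\mu\in\mathcal K$ is supported on $S\cup\{n\}$ and has zero intensity. If it had $\epsilon_n\tilde\mu_n\le0$, it would contradict (b) and (15). Hence $\tilde\mu\in\mathcal K_\epsilon$ far along the subsequence. By Result II, there is an $N$-soliton with the prescribed characters and a null.

Breathers are added by the twofold transformation [17,18]. For a solution $\Phi$ of (2) at $z_j\in Q$, it reads
$$\begin{gathered}T=\begin{pmatrix}z^2d-|z_j|^2&zb\\ z\bar b&z^2\bar d-|z_j|^2\end{pmatrix},\qquad\tilde u=d(du-2b),\\ d=\frac{\bar\Delta}{\Delta},\qquad b=\frac{(z_j^2-\bar z_j^2)\Phi_1\bar\Phi_2}{\Delta},\qquad\Delta=z_j|\Phi_1|^2-\bar z_j|\Phi_2|^2.\end{gathered}\tag{26}$$
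Here $\det T=(z^2-z_j^2)(z^2-\bar z_j^2)$ and $\tilde u=u+ib_x/|z_j|^2$. The discussion of (17) applies unchanged: the zero $z_j$ is added unless $\Phi$ is a Jost solution, and $|a|$ is kept on the continuous spectrum. The characters are kept as well, by (7), because $T(s_n)$ preserves real solutions and has positive determinant.

We have $|\Delta|\ge2\,\mathrm{Im}\,z_j\,|\Phi_1\Phi_2|$, with equality when $|\Phi_1|=|\Phi_2|$. So $2b\bar d$ fills the disc of radius $4\,\mathrm{Re}\,z_j$ as $\Phi(0,0)$ varies. Since $|\tilde u|=|u-2b\bar d|$, each breather widens $I$ by this radius on both sides, as far as zero allows. Writing $y_+=\max(y,0)$, we conclude as follows.

**Result III.** *Prescribe any solitons $(s_n,\epsilon_n)$ and any breathers $z_j$, without radiation. The closure of the set of values of $|u|$ over all solutions with these data is exactly*
$$\Big[\big(m-4\textstyle\sum_j\mathrm{Re}\,z_j\big)_+,\ \ M+4\sum_j\mathrm{Re}\,z_j\Big].\tag{27}$$
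*For pure solitons with all $c_S\neq0$, some choice of positions produces a null if and only if $m<0$.*

For example, dark solitons with $s_1<1/2$ never take the field below $1-2s_1$, however many of them overlap. Bright solitons alone keep it between $1$ and $1+2s_1$. In contrast, four alternating solitons led by a dark one, with $1/8<s_n<1/2$, already bring the infimum to zero.

For $N=2$, the solutions with given $s_n$ and $\epsilon_n$ are labelled by two positions [5]. As the velocities differ, they are the space-time translates of one solution, each occurring once. That solution therefore runs through all of $\mathcal K_\epsilon$, and its extreme values over $(x,t)$ are these.

| Faster, slower | Infimum of the amplitude | Supremum |
|---|---|---|
| bright, bright | $1$ | $1+2s_1$ |
| bright, dark | $(1-2s_2)_+$ | $1+2s_1+2s_2$ |
| dark, bright | $(1-2s_1-2s_2)_+$ if $s_1\le\frac12$; $\ 2s_1-1$ if $s_1>\frac12$ | $1+2s_2$ |
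| dark, dark | $1-2s_1$ if $s_1\le\frac12$; $\ (2s_1-2s_2-1)_+$ if $s_2\le\frac12<s_1$; $\ 2s_2-1$ if $s_2>\frac12$ | $1$ |

The nulls can also be counted. At a null $\deg g<N$, so $\zeta H^2-\zeta+1=O(\zeta^{-2})$. This means $\sum\mu_n=-1/2$ and $\sum s_n^2\mu_n=-1/8$. For $N=2$ these equations force
$$\mu_1=\frac{4s_2^2-1}{8(s_1^2-s_2^2)},\qquad\mu_2=\frac{1-4s_1^2}{8(s_1^2-s_2^2)}.\tag{28}$$
With $q=(4s_1^2+4s_2^2-1)/8$ and $r=s_1^2s_2^2$, the left side of (20) becomes
$$\Big(r-\frac q2+\frac1{16}\Big)\zeta^2+\Big(q^2-2qr-\frac r2\Big)\zeta+r^2.\tag{29}$$
Its discriminant is $(q^2-r)(q-2r)^2$. The factor $q-2r=-(4s_1^2-1)(4s_2^2-1)/8$ is nonzero when $\mu_1\mu_2\ne0$. So (29) has two factorizations if $q^2<r$, one if $q^2=r$, and none otherwise. Result II now gives the count.

**Result IV.** *A two-soliton solution vanishes somewhere in the $(x,t)$ plane if and only if*
$$\epsilon_1(2s_2-1)>0,\qquad\epsilon_2(1-2s_1)>0,\qquad2(s_1-s_2)\le1\le2(s_1+s_2).$$
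*It has exactly two nulls if the last two inequalities are strict, and exactly one otherwise.*

The last condition says that $1$, $2s_1$ and $2s_2$ are the sides of a triangle. For given velocities, at most one of the four pairs of characters can produce a null.

In summary, the local states of $N$ colliding DNLS solitons with NVBC form the convex body (23), and the characters select one of its orthants. This gives the exact range (27) of the amplitude, a criterion for nulls, and their number for two solitons. The characters, which leave no trace in the position shifts, thus decide how far the field can fall during a collision. The bounds (15) hold with radiation as well, but we have proved them to be sharp only without it. Whether the two integrals in (12) are attained for every reflection coefficient remains open.

**References**

[1] D.J. Kaup, A.C. Newell, J. Math. Phys. 19 (1978) 798.

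[2] E. Mjølhus, Phys. Scr. 40 (1989) 227.

[3] T. Kawata, H. Inoue, J. Phys. Soc. Jpn. 44 (1978) 1968.

[4] X.-J. Chen, W.K. Lam, Phys. Rev. E 69 (2004) 066604.

[5] X.-J. Chen, H.-L. Wang, W.K. Lam, Two-soliton solution for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions, arXiv:nlin/0602044.

[6] X.-J. Chen, J. Yang, W.K. Lam, J. Phys. A 39 (2006) 3263.

[7] V.M. Lashkin, J. Phys. A 40 (2007) 6119; arXiv:nlin/0701039.

[8] Y. Matsuno, J. Phys. A 45 (2012) 475202; arXiv:1210.3105.

[9] G. Zhang, Z. Yan, arXiv:1812.02387.

[10] Y. Yang, Q. Cheng, E. Fan, arXiv:2012.15496.

[11] M. Bertola, A. Tovbis, Commun. Math. Phys. 354 (2017) 525.

[12] O.C. Wright III, Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schrödinger equation, Stud. Appl. Math. 144 (2020).

[13] A.V. Slunyaev, E.N. Pelinovsky, Phys. Rev. Lett. 117 (2016) 214501; arXiv:1606.03917.

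[14] A. Slunyaev, On the optimal focusing of solitons and breathers in long wave models, arXiv:1808.09766.

[15] X.-Y. Liu, R. Guo, Transient focusing and spectral broadening in synchronized soliton collisions, arXiv:2612.41013.

[16] F. Gesztesy, B. Simon, Acta Math. 176 (1996) 49.

[17] H. Steudel, J. Phys. A 36 (2003) 1931.

[18] S. Xu, J. He, L. Wang, J. Phys. A 44 (2011) 305203; arXiv:1109.0674.

[19] D. Mumford, Tata Lectures on Theta II, Birkhäuser, Boston, 1984.
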